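\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amscd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\Ho}{H}

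\begin{document}

\title[Torsion in symplectic mapping class groups]{Torsion in symplectic mapping class groups via Smith theory in filtered Floer cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study elements of finite order in compactly supported symplectic mapping class groups. For every Weinstein domain of dimension at least four with $2c_1=0$, we prove that such an element acts trivially on rational cohomology and fixes every closed exact Lagrangian up to isomorphism in the rational Fukaya category. This is a Floer-theoretic counterpart, in all these dimensions, of the fact that braid groups are torsion-free. The proof applies Smith localization at two levels of the action filtration, chosen so as to isolate the boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,\lambda)$ be a connected Liouville domain of dimension $2n$, and let $\Symp^c(W)$ be the group of symplectomorphisms supported in its interior. The group of components
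$$
\Gamma(W)=\pi_0(\Symp^c(W))
$$
is called the \emph{symplectic mapping class group} of $W$. Its best known elements are Dehn twists along Lagrangian spheres and, when the Reeb flow on $\p W$ is periodic, fibered twists.

Braid groups and mapping class groups of surfaces with nonempty boundary have no torsion \cite{FN62, FM12}. In smooth topology nothing of this survives in higher dimensions. For instance, the Dehn twist on $T^*S^2$ has order two up to compactly supported smooth isotopy, and it acts by $-1$ on $\Ho_2$; see \cite{Se08}. In symplectic topology the evidence points the other way. The group $\Gamma(W)$ is infinite cyclic for $T^*S^2$ \cite{Se98} and is a braid group for the four-dimensional Milnor fibers of type $A$ \cite{Ev11, Wu14}. Many fibered twists have infinite order \cite{Se00, CDvK14, Ul17}, and so do nonempty products of right-handed Dehn twists \cite{BGZ19}. These results concern either special domains or elements that twist in one direction only, and they leave the following open.

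\begin{question*}
Can an element of finite order in $\Gamma(W)$ act nontrivially on the homology of $W$, or on its Lagrangian submanifolds as seen by Floer theory?
\end{question*}

We answer this over $\Q$ for all domains satisfying
\begin{equation}\label{eq: standing}
\Ho_1(W,\p W;\Z)=0, \qquad 2c_1(W)=0.
\end{equation}
The first condition holds for every Weinstein domain of dimension at least four. Both hold for all Milnor fibers of isolated hypersurface singularities, and all disk cotangent bundles of closed connected manifolds, of real dimension at least four. Write $\HF^*(\varphi;A)$ for the fixed point Floer cohomology of $\varphi$ with coefficients in a ring $A$ and with small positive slope at infinity. Our main result is the following.

\begin{theorem}\label{thm: A}
Suppose that $W$ satisfies \eqref{eq: standing} and that $[\varphi]\in\Gamma(W)$ has finite order. Then:
\begin{enumerate}
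\item $\varphi$ acts as the identity on $\Ho^*(W;\Q)$;
\item $\HF^*(\varphi;\Q)\cong \Ho^*(W;\Q)$ as graded modules over $\Ho^*(W;\Q)$;
\item for every closed exact Lagrangian $L\subset W$ with a grading and a Pin structure, $\varphi(L)$ is isomorphic to $L$ in the Fukaya category over $\Q$.
\end{enumerate}
If the order is a power of a prime $p$, the same holds over $\Z_{(p)}$ and over $\F_p$.
\end{theorem}

Thus a purely topological condition, a nontrivial action on rational homology, forces a symplectic mapping class to have infinite order. For example, if $n$ is even, then every word of odd length in Dehn twists and their inverses has infinite order; see Corollary~\ref{cor: words}. Applications to singularities and to fibered twists are given in Section~\ref{sec: applications}.

The closest earlier results on arbitrary elements of finite order come from the Smith inequality
$$
\dim \HF^*(\varphi;\F_p)\le \dim \HF^*(\varphi^p;\F_p).
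$$
For $p=2$ it is due to Hendricks \cite{Hen17}, under a topological hypothesis and building on Seidel--Smith \cite{SS10}, and to Seidel \cite{Se15} in general. For all $p$ it is due to Shelukhin--Zhao \cite{SZ21}. It shows that an element of $p$-power order has $\dim\HF^*(\varphi;\F_p)\le\dim\Ho^*(W;\F_p)$. Theorem~\ref{thm: A} turns this into an equality. To our knowledge, part (1) is new already for Milnor fibers in real dimension four.

The starting point of our proof is the method of Kim--Kwon \cite{KK23}, who study the component of a fibered twist by applying a Smith inequality at every level of the action filtration of wrapped Floer homology. Filtered Smith inequalities are also central in the work of \c{C}ineli--Ginzburg--G\"urel \cite{CGG24} on closed Reeb orbits. In \cite{KK23} the fixed locus is understood and gives information on the ambient space. We argue in the other direction, from the iterate $\varphi^p$ to its root $\varphi$, and we compare two levels of the filtration with each other. This allows us to follow one particular class instead of a dimension.

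More precisely, we place the contribution of $\p W$ at very low action. Truncating the filtration then gives a multiplicative \emph{boundary restriction map}
$$
\varrho_\varphi\colon \HF^*(\varphi;A)\longrightarrow \Ho^*(\p W;A).
$$
We call $[\varphi]$ \emph{unital} over $A$ if $1$ lies in the image of $\varrho_\varphi$, and \emph{Floer trivial} over $A$ if both $[\varphi]$ and $[\varphi]^{-1}$ are unital. The Floer trivial classes form a normal subgroup $K_A\subset\Gamma(W)$, and its elements have the three properties listed in Theorem~\ref{thm: A}. Smith theory shows that one can extract $p$-th roots inside $K_{\F_p}$:

\begin{theorem}\label{thm: B}
Suppose that $W$ satisfies \eqref{eq: standing}, and let $p$ be a prime. If $[\varphi]^p\in K_{\F_p}$, then $[\varphi]\in K_{\F_p}$. In other words, $\Gamma(W)/K_{\F_p}$ has no element of order $p$.
\end{theorem}

The failure of unitality is modeled on the notion of a right-veering surface diffeomorphism \cite{HKM07}, which Baldwin--Ni--Sivek \cite{BNS25} detected with fixed point Floer homology. The use of classes in $\HF^*(\varphi)$ as natural transformations between $\id$ and $\varphi$ goes back to Seidel; see \cite{Se01}.

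\begin{remark}
We do not prove that $\Gamma(W)$ itself is torsion-free. That would include the case of the ball in every dimension, where the invariants used here see nothing. What we show is that all torsion lies in $K_{\Q}$. The hypothesis $2c_1(W)=0$ enters through the integer grading, and we do not know whether it can be dropped.
\end{remark}

\subsection*{Organization of the paper}
Section~\ref{sec: FH} sets up fixed point Floer cohomology and constructs the boundary restriction map. In Section~\ref{sec: Smith} we state the localization theorem of Seidel and Shelukhin--Zhao and use it to pass unitality from an iterate to its root. Floer trivial classes are studied in Section~\ref{sec: trivial}. Theorems~\ref{thm: B} and~\ref{thm: A} are proved in Section~\ref{sec: proofs}, and Section~\ref{sec: applications} contains the applications.

\section{Unitality via Smith theory}

Throughout the paper $W$ satisfies \eqref{eq: standing}. In particular, $\p W$ is connected and $\Ho^1(W,\p W;A)=0$ for every commutative ring $A$.

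\subsection{Fixed point Floer cohomology}\label{sec: FH}

\subsubsection{Small representatives}
Let $\widehat W=W\cup([1,\infty)\times\p W)$ be the completion, with radial coordinate $r$. We extend elements of $\Symp^c(W)$ to $\widehat W$ by the identity. Since $\Ho^1(W,\p W;\R)=0$, each $\varphi\in\Symp^c(W)$ satisfies
$$
\varphi^*\lambda-\lambda=dG_\varphi
$$
for a unique function $G_\varphi$ supported in the interior of $W$, and every isotopy in $\Symp^c(W)$ is generated by a Hamiltonian supported there. Fix a trivialization of the square of the canonical bundle. Since $\Ho^1(W,\p W;\Z)=0$, each $\varphi$ has a unique grading in the sense of \cite{Se00} that is trivial near $\p W$. By uniqueness, these gradings are compatible with compositions and isotopies.

For $c>0$, call $\varphi$ \emph{$c$-small} if $\max|G_\varphi|<c/4$.

\begin{lemma}\label{lem: small}
Every class in $\Gamma(W)$ has a $c$-small representative, and any two of these are joined by a path of $c$-small maps. If $\varphi$ is $c$-small and $\varphi'$ is $c'$-small, then $\varphi\varphi'$ is $(c+c')$-small.
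\end{lemma}

\begin{proof}
Let $Z^s$ be the Liouville flow. For $s\ge0$, the map $\varphi_s=Z^{-s}\varphi Z^s$ lies in $\Symp^c(W)$, and $G_{\varphi_s}=e^{-s}G_\varphi\circ Z^s$. This gives small representatives. To connect two of them, choose any path between them, conjugate it by $Z^s$ for large $s$, and join its ends to the given maps by varying $s$. The last assertion follows from $G_{\varphi\varphi'}=G_\varphi\circ\varphi'+G_{\varphi'}$.
\end{proof}

\subsubsection{Action filtration}
Fix $T>0$ smaller than all periods of closed Reeb orbits on $\p W$. Choose a smooth function $H$ on $\widehat W$ that vanishes on $W$ and equals $h(r)$ for $r\ge1$, where
\begin{itemize}
\item $|h'|\le 1$ everywhere, and $h'=1$ for $r\geq 4$;
\item $h'<0$ on $(1,3)$ and $h'>0$ on $(3,\infty)$;
\item $h(3)=-1$ and $h''(3)>0$.
\end{itemize}
The hypersurface $\Sigma=\{r=3\}\cong\p W$ is a Morse--Bott minimum of $H$. The flow $\phi_H^t$ is the identity on $W$, so it commutes with $\Symp^c(W)$.

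Let $0<c<T$ and let $\varphi$ be $c$-small. The fixed point set of $\varphi\phi_H^c$ is the disjoint union of $\Sigma$ and the fixed point set of $\varphi$ in $W$. Let $\psi$ be a small, compactly supported Hamiltonian perturbation of $\varphi\phi_H^c$ with nondegenerate fixed points. Its Floer complex $\CF^*(\psi;A)$ is a $\Z$-graded free $A$-module of finite rank generated by the fixed points, and is obtained from the complex over $\Z$ by tensoring with $A$; see \cite{DS94, Se15, Ul17}. Its cohomology is denoted by $\HF^*(\varphi;A)$.

We use cohomological conventions. The differential raises the action, a critical point of an autonomous Hamiltonian has the value of the Hamiltonian as its action, and for a $C^2$-small Morse function the degree is the Morse index. A fixed point $x\in W$ of $\varphi$ has action $G_\varphi(x)$, up to an overall sign. The generators of $\CF^*(\psi)$ therefore fall into two groups:
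\begin{itemize}
\item \emph{inner} generators, which lie near $W$ and have action in $(-c/4,c/4)$;
\item \emph{outer} generators, which lie near $\Sigma$ and have action as close to $-c$ as we wish.
\end{itemize}
The inner generators span a subcomplex, and we obtain an exact sequence
\begin{equation}\label{eq: ses}
0\longrightarrow \CF^*_{\inn}(\psi)\longrightarrow \CF^*(\psi)\stackrel{\pi}{\longrightarrow}\CF^*_{\out}(\psi)\longrightarrow0 .
\end{equation}
We write $\HF^*_{\inn}(\varphi;A)$ for the cohomology of the subcomplex.

Below we also use continuation cylinders between nearby choices of $(\varphi,c)$, with $c$ nondecreasing, and pairs of pants. On a pair of pants we use a small perturbation of the flat connection with holonomies $\varphi\phi_H^c$, $\varphi'\phi_H^{c'}$ and $\varphi\varphi'\phi_H^{c+c'}$, where $c+c'<T$. The usual maximum principle applies in all these cases. The energy of a solution is at most the action of the output minus the total action of the inputs, plus an error that tends to zero with the perturbations.

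\begin{lemma}\label{lem: confine}
If the perturbations are sufficiently small, then every Floer trajectory, continuation cylinder or pair of pants whose asymptotics are all outer is contained in $U=\{2<r<4\}$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of such solutions, for perturbations tending to zero, each of which meets $\p U$. Their energies tend to zero by the values of the outer actions. The maximum principle keeps them in a compact set, and exactness excludes bubbling. Hence, near the points mapped to $\p U$, a subsequence converges to a solution of zero energy of an unperturbed equation on a cylinder or a pair of pants. This limit is horizontal. It therefore gives a fixed point on $\p U$ of one of the holonomies. But on $\p U$ each holonomy is the Reeb flow for a nonzero time of absolute value less than $T$, which has no fixed points.
\end{proof}

\begin{proposition}\label{prop: restriction}
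The cohomology of $\CF^*_{\out}(\psi;A)$ is canonically isomorphic to $\Ho^*(\p W;A)$, so \eqref{eq: ses} gives a long exact sequence
\begin{equation}\label{eq: les}
\cdots\to\HF^j_{\inn}(\varphi;A)\to\HF^j(\varphi;A)\xrightarrow{\ \varrho_\varphi\ }\Ho^j(\p W;A)\to\HF^{j+1}_{\inn}(\varphi;A)\to\cdots .
\end{equation}
Up to an isomorphism that is the identity on $\Ho^*(\p W;A)$, this sequence depends only on $[\varphi]\in\Gamma(W)$. For $\varphi=\id$ we have $\HF^*(\id;A)=\Ho^*(W;A)$, and $\varrho_{\id}$ is the restriction to $\p W$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem: confine}, the outer differential only counts trajectories in $U$, where $\varphi$ is the identity. So $\CF^*_{\out}(\psi)$ is the local Floer complex of $cH$ at the Morse--Bott minimum $\Sigma$. Its cohomology is $\Ho^*(\Sigma;A)$, with no shift of degree; see \cite{Poz99} and \cite[Section~3]{Gin10}.

By Lemma~\ref{lem: small}, any two choices of $(\varphi,c)$ for the same class are joined by a path of allowed choices. Divide the path into short steps, in each of which only one of $\varphi$ and $c$ changes. The continuation map of each step is a quasi-isomorphism, because the slope at infinity meets no Reeb period. It lowers the action by much less than the gap between the inner and outer generators, so it preserves the inner subcomplex. By Lemma~\ref{lem: confine}, it induces the local continuation map on the outer quotient, which is the identity of $\Ho^*(\Sigma;A)$. The five lemma finishes the proof of invariance.

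For $\varphi=\id$ and small $c$, the Floer complex is the Morse cochain complex of a perturbation of $H$. The map $\pi$ is then the restriction to the sublevel set $\{H\le-1/2\}$, which retracts onto $\Sigma$.
\end{proof}

\subsubsection{Products}
Counting pairs of pants defines a product of degree zero
$$
\HF^*(\varphi;A)\otimes\HF^*(\varphi';A)\longrightarrow\HF^*(\varphi\varphi';A).
$$
We use the following standard properties; see \cite{Se01, Se15, Rit13}, and \cite{SeBook} for the Fukaya category.
\begin{enumerate}
\item[(P1)] The product is associative. On $\HF^*(\id;A)=\Ho^*(W;A)$ it is the cup product, and $1\in\Ho^0(W;A)$ is a two-sided unit.
\item[(P2)] For $a\in\HF^*(\varphi;A)$ and $\alpha\in\Ho^*(W;A)$, we have $a\cdot\alpha=a\cdot\varphi^*\alpha$.
\item[(P3)] For each closed exact Lagrangian $L$ with a grading and a Pin structure, there are closed-open maps $\HF^*(\varphi;A)\to\HF^*(L,\varphi(L);A)$. They take products to compositions, and $1\in\HF^0(\id;A)$ to the identity of $L$.
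\end{enumerate}
For (P2), recall that multiplication by $\alpha$ counts Floer trajectories whose value at a marked point lies on a cycle dual to $\alpha$. Moving the marked point once around the cylinder does not change the operation, and it replaces the cycle by its image under the monodromy.

\begin{lemma}\label{lem: multiplicative}
We have $\varrho_{\varphi\varphi'}(a\cdot a')=\varrho_\varphi(a)\cup\varrho_{\varphi'}(a')$.
\end{lemma}

\begin{proof}
Take $c=c'<T/2$. If one input of a pair of pants is inner, the total action of the inputs is at least $-5c/4$, up to a small error. An outer output has action close to $-2c$, so the output must be inner. Thus the product descends to the outer quotients. By Lemma~\ref{lem: confine}, the induced product only counts solutions in $U$, and so it is the same as for $\varphi=\varphi'=\id$. In that case it is the product of the Morse complex of the sublevel set $\{H\le -1/2\}$, which induces the cup product on $\Ho^*(\Sigma;A)$.
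\end{proof}

\subsection{Smith localization}\label{sec: Smith}

In this subsection $p$ is a prime, $G=\Z/p$, and all coefficients are in $\F_p$.

\subsubsection{The equivariant product}
Let $B$ be the free $\F_p[u]$-module with basis $1,\theta$, where $\deg\theta=1$ and $\deg u=2$. It has dimension one in each degree $i\ge0$. For a bounded complex $D$ of $G$-modules, the periodic resolution gives a complex $C^*(G;D)=D\otimes B$ that computes the group cohomology $\Ho^*(G;D)$. We apply this to $D=C^{\otimes p}$, on which $G$ permutes the factors cyclically with Koszul signs. If $C$ is a Floer complex, the action of a tensor product of generators is the sum of their actions.

The following is the localization theorem behind the filtered Smith inequality. It was proved by Seidel \cite{Se15} for $p=2$, and by Shelukhin--Zhao \cite{SZ21} for all $p$ and for arbitrary action windows.

\begin{theorem}[Seidel, Shelukhin--Zhao]\label{thm: SZ}
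Let $\psi$ be an exact symplectomorphism of $\widehat W$ which, at infinity, is the Reeb flow for a time $c$ with $0<pc<T$. Suppose that the fixed points of $\psi$ and $\psi^p$ are nondegenerate. Then there are a $u$-linear differential on
$$
\CF^*_G(\psi^p)=\CF^*(\psi^p)\otimes B
$$
and a $u$-linear chain map
$$
\mathcal P\colon C^*\big(G;\CF^*(\psi)^{\otimes p}\big)\longrightarrow\CF^*_G(\psi^p)
$$
with the following properties.
\begin{enumerate}
\item The differential is the Floer differential of $\psi^p$ plus terms that strictly raise the degree in $B$.
\item Neither the differential nor $\mathcal P$ lowers the action.
\item The map $\mathcal P$ induces an isomorphism on cohomology after inverting $u$. So does the map that it induces on the quotients by the subcomplexes of action greater than $\tau$, for every $\tau$ that is not an action value.
\end{enumerate}
\end{theorem}

When $\psi$ is graded, the index formula shows that the differential has degree one and that $\mathcal P$ has degree zero. We only need (2) up to an arbitrarily small error, since our threshold $\tau$ will lie in a gap of fixed size.

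\subsubsection{Passing to a root}
We can now carry the class $1\in\Ho^0(\p W)$ from $\varphi^p$ to $\varphi$.

\begin{theorem}\label{thm: descent}
Suppose that $\HF^j_{\inn}(\varphi^p;\F_p)=0$ for all $j\le1$. Then $1\in\Ho^0(\p W;\F_p)$ lies in the image of $\varrho_\varphi$.
\end{theorem}

\begin{proof}
Choose $c$ with $pc<T$ and a $c$-small representative $\varphi$. Take a small perturbation $\psi$ of $\varphi\phi_H^c$ such that $\psi$ and $\psi^p$ are both nondegenerate. Then $\varphi^p$ is $pc$-small, and $\psi^p$ is a small perturbation of $\varphi^p\phi_H^{pc}$. Hence $\psi^p$ can be used to compute \eqref{eq: les} for $[\varphi]^p$. Put
$$
C=\CF^*(\psi),\qquad Q=\CF^*_{\out}(\psi).
$$
Let $e\in Q^0$ be a cocycle that represents $1\in\Ho^0(\p W)$.

\smallskip
\textbf{Step 1}: \emph{Truncation at $\tau=-pc+c/2$.}
A tensor product of $p$ outer generators has action close to $-pc$, which is below $\tau$. If at least one factor is inner, the action is at least $-(p-1)c-c/4$ up to a small error, which is above $\tau$. So the quotient of $C^{\otimes p}$ by the subcomplex of action greater than $\tau$ is $Q^{\otimes p}$, and the quotient map is $\pi^{\otimes p}$.

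The outer generators of $\psi^p$ also have action below $\tau$. Its inner generators have action greater than $-pc/4$, which is above $\tau$. So they span a subcomplex of $\CF_G^*(\psi^p)$. Denote the cohomology of this subcomplex, of the whole complex and of the quotient by $\HF^*_{G,\inn}$, $\HF^*_G$ and $\HF^*_{G,\out}$. We obtain a commutative diagram
$$
\begin{CD}
\Ho^*(G;C^{\otimes p}) @>{\mathcal P}>> \HF^*_G\\
@V{\pi^{\otimes p}}VV @VV{\pi_G}V\\
\Ho^*(G;Q^{\otimes p}) @>{\mathcal P_{\out}}>> \HF^*_{G,\out}.
\end{CD}
$$
By Theorem~\ref{thm: SZ}, both horizontal maps become isomorphisms after inverting $u$.

\smallskip
\textbf{Step 2}: \emph{The map $\pi_G$ is surjective in degree zero.}
Filter the inner equivariant complex by the degree in $B$. This filtration is finite in each total degree. By Theorem~\ref{thm: SZ}(1), the first page of its spectral sequence in total degree one is
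$$
\bigoplus_{i\ge0}\HF^{1-i}_{\inn}(\varphi^p)\otimes B^i,
$$
which vanishes by hypothesis. Hence $\HF^1_{G,\inn}=0$, and the claim follows from the long exact sequence.

\smallskip
\textbf{Step 3}: \emph{For some $N\geq 0$, the class $u^N[e^{\otimes p}]$ lies in the image of $\pi^{\otimes p}$.}
Since $e$ is a cocycle of degree zero, $e^{\otimes p}$ is a $G$-invariant cocycle, and it defines a class $[e^{\otimes p}]\in\Ho^0(G;Q^{\otimes p})$. By Step~2, there is $z\in\HF^0_G$ with $\pi_G(z)=\mathcal P_{\out}[e^{\otimes p}]$. As $\mathcal P$ is surjective after inverting $u$, we have $u^kz=\mathcal P(w)$ for some $k$ and $w$. Then
$$
\mathcal P_{\out}\big(\pi^{\otimes p}(w)-u^k[e^{\otimes p}]\big)=0 .
$$
As $\mathcal P_{\out}$ is injective after inverting $u$, the class in parentheses is annihilated by some power $u^l$. Thus $u^{k+l}[e^{\otimes p}]=\pi^{\otimes p}(u^lw)$.

\smallskip
\textbf{Step 4}: \emph{The class $[e]$ lies in the image of $\Ho^0(C)$.}
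Suppose not. Since $\Ho^0(Q)$ is one-dimensional, $\pi$ is then zero on $\Ho^0(C)$. Regard $\F_p$ as a complex in degree zero, and choose a chain map $\ell\colon Q\to\F_p$ with $\ell(e)=1$. The composition $\ell\pi$ is zero on cohomology. Over a field this implies that it is null-homotopic, so it factors through the cone $E$ of the identity of $C$. Consequently, $(\ell\pi)^{\otimes p}$ factors $G$-equivariantly through the bounded acyclic complex $E^{\otimes p}$, whose group cohomology vanishes. It follows that
$$
\ell^{\otimes p}\colon \Ho^*(G;Q^{\otimes p})\longrightarrow\Ho^*(G;\F_p)
$$
is zero on the image of $\pi^{\otimes p}$. On the other hand, it sends $u^N[e^{\otimes p}]$ to $u^N\ne0$. This contradicts Step~3.
\end{proof}

\section{Floer trivial mapping classes}\label{sec: trivial}

\subsection{Invertible classes}

\begin{definition}
A class $[\varphi]\in\Gamma(W)$ is \emph{unital} over $A$ if there is $a\in\HF^0(\varphi;A)$ with $\varrho_\varphi(a)=1$. It is \emph{Floer trivial} over $A$ if $[\varphi]$ and $[\varphi]^{-1}$ are both unital over $A$. The set of Floer trivial classes is denoted by $K_A$.
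\end{definition}

By Proposition~\ref{prop: restriction}, these notions do not depend on any auxiliary choices.

\begin{lemma}\label{lem: subgroup}
The set $K_A$ is a normal subgroup of $\Gamma(W)$.
\end{lemma}

\begin{proof}
The identity is unital by Proposition~\ref{prop: restriction}, and products of unital classes are unital by Lemma~\ref{lem: multiplicative}. The definition of $K_A$ is symmetric under inversion, so $K_A$ is a subgroup.

Let $\chi\in\Symp^c(W)$. After shrinking $\varphi$ and $\chi$ as in Lemma~\ref{lem: small}, both $\varphi$ and $\chi\varphi\chi^{-1}$ are $c$-small. Conjugation by $\chi$ identifies their Floer complexes and is the identity on $U$. It therefore intertwines the two boundary restriction maps and preserves unitality.
\end{proof}

\begin{proposition}\label{prop: trivial}
Let $[\varphi]\in K_A$. Then:
\begin{enumerate}
\item $\varphi^*$ is the identity on $\Ho^*(W;A)$;
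\item there is an isomorphism of graded $\Ho^*(W;A)$-modules $\Ho^*(W;A)\to\HF^*(\varphi;A)$ whose composition with $\varrho_\varphi$ is the restriction to $\p W$;
\item every closed exact Lagrangian $L$ with a grading and a Pin structure is isomorphic to $\varphi(L)$ in the Fukaya category over $A$;
\item $\HF^j_{\inn}(\varphi;A)=0$ for all $j\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $a\in\HF^0(\varphi;A)$ and $b\in\HF^0(\varphi^{-1};A)$ that both restrict to $1$. By Lemma~\ref{lem: multiplicative}, the products $a\cdot b$ and $b\cdot a$ are elements of $\Ho^0(W;A)$ that restrict to $1$ on $\p W$. Since $W$ is connected,
\begin{equation}\label{eq: inverse}
a\cdot b=b\cdot a=1 .
\end{equation}

For (1), multiply the identity $a\cdot\alpha=a\cdot\varphi^*\alpha$ of (P2) by $b$ on the left. For (2), take the map $\alpha\mapsto a\cdot\alpha$. By (P1) and \eqref{eq: inverse}, multiplication by $b$ is its inverse, and Lemma~\ref{lem: multiplicative} gives $\varrho_\varphi(a\cdot\alpha)=\alpha|_{\p W}$. For (3), the closed-open maps send $a$ to a morphism $L\to\varphi(L)$ and $b$ to a morphism $\varphi(L)\to L$. These are mutually inverse by (P3) and \eqref{eq: inverse}.

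Finally, since $\Ho^j(W,\p W;A)=0$ for $j\le1$, the restriction $\Ho^j(W;A)\to\Ho^j(\p W;A)$ is bijective for $j\le0$ and injective for $j=1$. By (2) the same is true of $\varrho_\varphi$. Now (4) follows from \eqref{eq: les}.
\end{proof}

\subsection{Change of coefficients}
Smith theory only works in characteristic $p$. The vanishing in Proposition~\ref{prop: trivial}(4) lets us leave it.

\begin{lemma}\label{lem: coefficients}
For every prime $p$, we have $K_{\F_p}=K_{\Z_{(p)}}\subset K_{\Q}$.
\end{lemma}

\begin{proof}
A ring homomorphism $A\to A'$ gives an inclusion $K_A\subset K_{A'}$. So it is enough to prove that $K_{\F_p}\subset K_{\Z_{(p)}}$. Let $[\varphi]\in K_{\F_p}$. The inner complex is free of finite rank, and the universal coefficient theorem gives an injection
$$
\HF^1_{\inn}(\varphi;\Z_{(p)})\otimes\F_p\hookrightarrow\HF^1_{\inn}(\varphi;\F_p).
$$
The target vanishes by Proposition~\ref{prop: trivial}(4). Hence $\HF^1_{\inn}(\varphi;\Z_{(p)})=0$ by Nakayama's lemma. By \eqref{eq: les}, the class $[\varphi]$ is unital over $\Z_{(p)}$. The same argument applies to $[\varphi]^{-1}$.
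\end{proof}

\section{Elements of finite order}

\subsection{Proofs of the main theorems}\label{sec: proofs}

\begin{proof}[Proof of Theorem~\ref{thm: B}]
Suppose that $[\varphi]^p\in K_{\F_p}$. Then $[\varphi]^{-p}\in K_{\F_p}$ as well. By Proposition~\ref{prop: trivial}(4), both $\varphi$ and $\varphi^{-1}$ satisfy the hypothesis of Theorem~\ref{thm: descent}. Hence both are unital over $\F_p$, which means that $[\varphi]\in K_{\F_p}$.
\end{proof}

\begin{corollary}\label{cor: torsion}
Every element of $p$-power order in $\Gamma(W)$ lies in $K_{\F_p}=K_{\Z_{(p)}}$. The subgroup generated by all elements of finite order is contained in $K_\Q$.
\end{corollary}

\begin{proof}
The identity lies in $K_{\F_p}$, so the first assertion follows by applying Theorem~\ref{thm: B} repeatedly. An element of finite order is a product of elements of prime power order. Each factor lies in $K_\Q$ by Lemma~\ref{lem: coefficients}, and $K_\Q$ is a subgroup by Lemma~\ref{lem: subgroup}.
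\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: A}]
Combine Corollary~\ref{cor: torsion} with parts (1), (2) and (3) of Proposition~\ref{prop: trivial}.
\end{proof}

\subsection{Applications}\label{sec: applications}
We first consider words in Dehn twists, with no condition on the signs or on the way the spheres intersect.

\begin{corollary}\label{cor: words}
Let $n$ be even and let $S_1,\dots,S_k\subset W$ be Lagrangian spheres, not necessarily distinct, with Dehn twists $\tau_1,\dots,\tau_k$. If $k$ is odd, then $\tau_1^{\pm1}\cdots\tau_k^{\pm1}$ has infinite order in $\Gamma(W)$ for every choice of signs.
\end{corollary}

\begin{proof}
For even $n$, each $S_i$ has self-intersection number $\pm2$. By the Picard--Lefschetz formula, $\tau_i$ acts on $\Ho_n(W;\Q)$ as a reflection. The word therefore acts with determinant $-1$, and Theorem~\ref{thm: A}(1) applies.
\end{proof}

\begin{example}
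Let $W$ be the Milnor fiber of an isolated hypersurface singularity in $\C^{n+1}$ with $n\ge2$. Its homology is torsion-free, so every element of finite order in $\Gamma(W)$ acts trivially on $\Ho_n(W;\Z)$. The classical monodromy group often contains finite subgroups, such as the Weyl groups generated by reflections when $n$ is even. No nontrivial finite subgroup lifts to $\Gamma(W)$.

Symplectic parallel transport lifts the monodromy representation of the complement of the discriminant to $\Gamma(W)$; compare \cite[Section~6]{KS02}. We obtain a statement with no symplectic geometry in it: any element of finite order in the fundamental group of this complement has trivial monodromy on $\Ho_n(W;\Z)$.
\end{example}

\begin{example}
Let $\Pi$ be a group generated by elements of finite order, for instance a Coxeter group, $\mathrm{SL}_m(\Z)$, or the mapping class group of a closed oriented surface. By Corollary~\ref{cor: torsion}, every homomorphism $\Pi\to\Gamma(W)$ takes values in $K_\Q$. So $\Pi$ acts trivially on $\Ho^*(W;\Q)$ and on the isomorphism classes of closed exact Lagrangians in the rational Fukaya category.
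\end{example}

Suppose finally that the Reeb flow on $\p W$ is periodic, and let $\vartheta\in\Gamma(W)$ be the class of the fibered twist. It is central, since it can be supported in an arbitrarily thin collar. It is also homotopic to the identity as a map of $W$, so $\Gamma(W)/\langle\vartheta\rangle$ acts on $\Ho^*(W;\Q)$. This quotient can have torsion: for a weighted homogeneous singularity, the monodromy is a root of a fibered twist \cite[Section~4c]{Se00}. The next result is the analogue of the fact that finite subgroups of a braid group modulo its center are cyclic.

\begin{corollary}
Every finite subgroup of $\Gamma(W)/\langle\vartheta\rangle$ acts on $\Ho^*(W;\Q)$ through a cyclic group.
\end{corollary}

\begin{proof}
Let $\Pi\subset\Gamma(W)$ be the preimage of the finite subgroup. It contains $\langle\vartheta\rangle$ as a central subgroup of finite index, so its commutator subgroup is finite by Schur's theorem. Hence the elements of finite order form a normal subgroup $\Pi_0$. The quotient $\Pi/\Pi_0$ is a finitely generated torsion-free abelian group of rank at most one, so it is cyclic. By Theorem~\ref{thm: A}, the subgroup $\Pi_0$ acts trivially on $\Ho^*(W;\Q)$.
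\end{proof}

\begin{remark}
Theorem~\ref{thm: A} depends on the boundary being fixed. The Milnor fiber $\{z_0^{a_0}+\dots+z_n^{a_n}=1\}$ with all $a_j\ge2$ has exact symplectomorphisms of finite order, obtained by multiplying a coordinate by a root of unity, that act nontrivially on rational homology. They are not compactly supported. The Smith inequality for total dimensions holds for them too, so it cannot by itself imply Theorem~\ref{thm: A}. The boundary enters through the second level of the action filtration in Theorem~\ref{thm: descent}.
\end{remark}

\end{document}
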